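\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\la{\lambda}
\def\g{\gamma}
\def\ve{\varepsilon}
\def\vr{\varrho}
\def\z{\zeta}
\def\E{\mathrm{e}}
\def\I{\mathrm{I}}
\def\iu{\mathrm{i}}
\def\Odr{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\fh{\mathfrak{h}}
\def\fF{\mathfrak{F}}
\def\KK{\mathbb{K}}
\def\rA{\mathrm{A}}
\def\rB{\mathrm{B}}
\def\rD{\mathrm{D}}
\def\rR{\mathrm{R}}

\begin{document}
\allowdisplaybreaks
\title{Convergent expansions for all discrete eigenvalues of a waveguide with distant perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Dirichlet Laplacian in an infinite tube with finitely many abstract localized perturbations, whose mutual distances are proportional to a large parameter $l$. We prove that every discrete eigenvalue is the sum of a convergent series $\la_*+\sum c_\g(l)\E^{-\g l}$ with algebraic coefficients. The limit $\la_*$ may have any multiplicity and may be the threshold of the essential spectrum. Below the threshold the first coefficient is a constant, and all coefficients are polynomials unless $\la_*$ lies in a countable set independent of the perturbations. An example shows that this exception cannot be removed. For two perturbations we find the leading terms of all eigenvalues whose limits lie below the threshold.}
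\end{quote}

\section*{Introduction}

When the wells of a Schr\"odinger operator are moved apart, its eigenvalues approach those of the single wells; see, for instance, \cite{H}, \cite{KS}. Waveguides behave similarly. Borisov and Exner found the leading exponential corrections for a strip with two distant Neumann windows \cite{BE1}, including the case of a threshold resonance, and for two strips coupled by windows \cite{BE2}.

A general theory was developed by Borisov \cite{B1} for a tube with two abstract localized perturbations at distance $2l$. Its main result, \cite[Theorem 1.4]{B1}, concerns a limiting eigenvalue $\la_*$ of total multiplicity $p$ below the threshold $\nu_1$. It shows that the $p$ shifts agree with the eigenvalues of an $l$-dependent matrix up to a factor $1+\Odr(l^{2/p}\E^{-4l\sqrt{\nu_1-\la_*}/p})$. Explicit leading terms are given for at most two of the shifts, and no asymptotics is given for the eigenvalues tending to $\nu_1$.

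This theory was extended to the whole space in \cite{B2}, and leading terms for resonances in tubes were found in \cite{BG}. Golovina \cite{Go1} obtained convergent series for periodic operators in the whole space when the limiting eigenvalue is simple. Multiple limiting eigenvalues on the plane are addressed in \cite{Go2}. We know of no earlier complete expansion for a multiple limiting eigenvalue.

Here we expand the entire discrete spectrum in convergent series, for any number of perturbations and with no assumptions on multiplicities, symmetry or threshold behaviour. Below the threshold we also determine the form of the series. The exponents are integer combinations of the decay rates of the transverse modes, the leading term is a pure exponential, and the coefficients are polynomials in $l$ for all $\la_*$ outside a countable set. For exceptional $\la_*$ square roots of polynomials do occur. For two perturbations we express all $p$ leading terms through the data of the single perturbations.

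As in \cite{B1}, which follows \cite{Ga}, we reduce the problem to a finite matrix by a Birman--Schwinger argument. We arrange the reduction so that the matrix is Hermitian and depends on $l$ only through exponentials. The resulting equation is solved by Weierstrass preparation and the Newton--Puiseux method. These classical tools were adapted to convergent generalized power series in \cite{DS}; we prove the version that we need. Near the threshold we use unitarity of the scattering matrix, a standard device for long cylindrical necks, cf.\ \cite{Gr}.

The results are stated in the first section. The second section develops the calculus of series, and the third reduces the eigenvalue equation. The fourth and fifth sections treat limits below and at the threshold. Leading terms are computed in the sixth section, and the seventh contains examples.

\section{Setting of the problem and main results}

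Let $\Pi=\mathbb{R}\times\omega$ with coordinates $x=(x_1,x')$, where $\omega\subset\mathbb{R}^{n-1}$, $n\geqslant2$, is a bounded domain with smooth boundary. Let $\nu_1<\nu_2\leqslant\ldots$ be the Dirichlet eigenvalues of $\omega$, and $\phi_j$ real orthonormal eigenfunctions. We put
\[
s_j(\la):=\sqrt{\nu_j-\la},\quad \operatorname{Re}s_j>0,\qquad e_j^\pm(x,\la):=\E^{\pm s_j(\la)x_1}\phi_j(x').
\]
By $-\Delta$ we mean the Dirichlet Laplacian in $\Pi$, and $(\cS(t)u)(x):=u(x_1+t,x')$.

Let $\Omega=(-a,a)\times\omega$, and let $Y$ consist of the functions in $W_2^2(\Omega)$ vanishing on $(-a,a)\times\partial\omega$. Elements of $L_2(\Omega)$ are extended by zero. The perturbations are bounded operators $\cL_1,\ldots,\cL_N:Y\to L_2(\Omega)$, $N\geqslant2$, such that
\begin{equation}\label{hyp}
(\cL_ku,u')=(u,\cL_ku'),\qquad (\cL_ku,u)\geqslant-C_0\|\nabla u\|^2-C_1\|u\|^2
\end{equation}
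for $u,u'\in Y$, with $0\leqslant C_0<1$ and $C_1\geqslant0$. Fix numbers $b_1<\ldots<b_N$, let $b_{km}:=|b_k-b_m|$ and $\vr:=\min_{k\ne m}b_{km}$, and define
\[
\cH_k:=-\Delta+\cL_k,\qquad \cH_l:=-\Delta+\sum_{k=1}^N\cS(-b_kl)\cL_k\cS(b_kl).
\]
The index $l$ is reserved for the large parameter. We assume that these operators are self-adjoint on the domain of $-\Delta$. For $N=2$, $b_1=-1$, $b_2=1$ this is the setting of \cite{B1}, where potentials, magnetic fields, bends and delta interactions are shown to fit.

By \cite[Lemmas 2.1, 2.2]{B1}, each of these operators has essential spectrum $[\nu_1,+\infty)$ and finitely many eigenvalues below $\nu_1$. Let $\sigma_*$ be the union of the discrete spectra of $\cH_1,\ldots,\cH_N$.

Let $\KK$ be the field of germs at $+\infty$ of complex-valued real-analytic functions of $l$ that are algebraic over $\mathbb{C}(l)$. It is algebraically closed, and each non-zero element is asymptotic to $Cl^r$ with $C\neq0$, $r\in\mathbb{Q}$. A \emph{convergent exponential series}, or simply a \emph{series}, with values in a Banach space $X$ is an expression $f=\sum_\g c_\g(l)\E^{-\g l}$ with the following properties. Each half-line $(-\infty,T]$ contains finitely many exponents $\g$. Each $c_\g$ is a finite linear combination of vectors of $X$ with coefficients in $\KK$. Finally, for some $L\geqslant2$ and $M>0$ all $c_\g$ are analytic on $[L,+\infty)$ and
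\begin{equation}\label{norm}
\|f\|_{L,M}:=\sum_{\g>0}\,\sup_{l\geqslant L}\,l^{-M\g}\|c_\g(l)\|_X<\infty.
\end{equation}
For large $l$ and all $T>0$ we then have
\begin{equation}\label{tail}
\sum_{\g\geqslant T}\|c_\g(l)\|_X\E^{-\g l}\leqslant\|f\|_{L,M}\,(l^M\E^{-l})^T.
\end{equation}
Thus a series converges absolutely, is an asymptotic expansion of its sum, and is determined by this sum.

For $\la_*\leqslant\nu_1$ we write $s_j^*:=s_j(\la_*)$ and denote by $\Gamma(\la_*)$ the additive group generated by the numbers $b_{km}s_j^*$.

\begin{theorem}\label{th1}
For all sufficiently large $l$, the number of discrete eigenvalues of $\cH_l$ and their multiplicities do not depend on $l$. Each of these eigenvalues is the sum of a convergent exponential series
\begin{equation}\label{main}
\la(l)=\la_*+\sum_{\g>0}c_\g(l)\E^{-\g l},\qquad \la_*\in\sigma_*\cup\{\nu_1\},
\end{equation}
with real coefficients and with exponents in the rational span of $\Gamma(\la_*)$. The eigenspace has a basis of functions
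\begin{equation}\label{ef}
\psi=(-\Delta-\la(l))^{-1}\sum_{k=1}^N\cS(-b_kl)f_k,
\end{equation}
where the $f_k$ are convergent exponential series with values in $L_2(\Omega)$.
\end{theorem}

To describe the series we need more notation. Let $\fh:=L_2(\Omega)^N$. Define $\cG(\la,l):\fh\to Y^N$ by the blocks $\cG_{kk}:=0$ and
\begin{equation}\label{G}
\cG_{km}f:=\sum_{j=1}^\infty\frac{\E^{-b_{km}ls_j(\la)}}{2s_j(\la)}\,e_j^\mp\int_\Omega e_j^\pm f\,dx,\qquad \pm(k-m)>0.
\end{equation}
Fix $\la_*\in\sigma_*$. Let $\psi_{k,r}$, $r=1,\ldots,p_k$, be an orthonormal basis of $\ker(\cH_k-\la_*)$, where $p_k=0$ is allowed, and let $p:=p_1+\ldots+p_N$. Let $\cR_k^\perp(z)$ be the resolvent $(\cH_k-\la_*-z)^{-1}$ composed with the projection onto the orthogonal complement of this kernel. It is holomorphic near $z=0$ as an operator into $W_2^2(\Pi)$. We put
\[
\cT_k^0(z):=\cL_k-\cL_k\cR_k^\perp(z)\cL_k,\qquad \cT^0:=\operatorname{diag}(\cT_k^0).
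\]
Let $g:\mathbb{C}^p\to\fh$ send the basis vector with index $(k,r)$ to $\cL_k\psi_{k,r}$, placed in the $k$-th component. We introduce the $p\times p$ matrix
\begin{equation}\label{A}
\rA(z,l):=-g^*\cG\big(\I+\cT^0(z)\cG\big)^{-1}g,\qquad \cG=\cG(\la_*+z,l).
\end{equation}

Finally, consider the finite rational combinations of the functions $b_{km}s_j(\la)$ that do not vanish identically, and let $\mathcal{E}$ be the set of all their zeroes in $(-\infty,\nu_1)$. This set is at most countable and depends only on $\omega$ and the numbers $b_k$.

\begin{theorem}\label{th2}
Let $\la_*\in\sigma_*$. Exactly $p$ eigenvalues $\la_1\leqslant\ldots\leqslant\la_p$ of $\cH_l$, counted with multiplicity, converge to $\la_*$. They have the following properties.
\begin{enumerate}
\item[(i)] The matrix $\rA(0,l)$ is Hermitian. If $\tau_1\leqslant\ldots\leqslant\tau_p$ are its eigenvalues, then
\[
\la_i(l)=\la_*+\tau_i(l)\big(1+\Odr(l\E^{-\vr s_1^*l})\big).
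\]
\item[(ii)] All exponents in the series \eqref{main} for $\la_i$ belong to $\Gamma(\la_*)$. Either $\la_i(l)=\la_*$ for all large $l$, or the first term of the series for $\la_i-\la_*$ is $\theta_i\E^{-\g_il}$ with a constant $\theta_i\neq0$.
\item[(iii)] If $\la_*\notin\mathcal{E}$ and $\la_i\not\equiv\la_*$, then each coefficient $c_\g$ is a polynomial in $l$ of degree at most $\g/\g_i-1$.
\end{enumerate}
\end{theorem}

Unlike the relative error in \cite[Theorem 1.4]{B1}, the one in (i) does not deteriorate as $p$ grows.

We next compute $\theta_i$ and $\g_i$ for $N=2$, $b_1=-1$, $b_2=1$. Put $w_j^{(1)}:=(2s_j^*)^{-1/2}e_j^+$ and $w_j^{(2)}:=(2s_j^*)^{-1/2}e_j^-$, both taken at $\la_*$. The reflection of these waves by a single perturbation is described by the infinite matrices $\rR^{(k)}(\tau)$ with entries
\[
R^{(k)}_{ij}(\tau):=-\big(\cT_k^0(0)w_j^{(k)},w_i^{(k)}\big)-\frac1\tau\sum_{r=1}^{p_k}\big(w_j^{(k)},\cL_k\psi_{k,r}\big)\big(\cL_k\psi_{k,r},w_i^{(k)}\big).
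\]
For finite $I,J\subset\mathbb{N}$ let $\rR^{(k)}_{IJ}$ be the corresponding submatrix, and let $s_I:=\sum_{i\in I}s_i^*$. Define numbers $a_{r\beta}$ by collecting terms in
\begin{equation}\label{minors}
\sum_{|I|=|J|}(-1)^{|I|}\det\rR^{(1)}_{IJ}\,\det\rR^{(2)}_{JI}\;\E^{-2l(s_I+s_J)}=\sum_{r=0}^p\sum_\beta a_{r\beta}\,\tau^{-r}\E^{-\beta l}.
\end{equation}
The empty sets contribute $1$, and each $a_{r\beta}$ is a finite sum. For $\g>0$ let $Q_\g(\theta):=\sum a_{r\beta}\theta^{-r}$, summed over those pairs $(r,\beta)$ with $a_{r\beta}\ne0$ at which $\beta-r\g$ is minimal.

Put $q:=\min(p_1,p_2)$, $P:=\max(p_1,p_2)$ and $r_m:=\min(m,p_1)+\min(m,p_2)$. Let $\delta_m$ be the coefficient of $\tau^{-r_m}$ in $\det\rR^{(1)}_{II}\det\rR^{(2)}_{II}$ for $I=\{1,\ldots,m\}$, with $\delta_0=1$.

\begin{theorem}\label{th3}
Let $N=2$, $b_1=-1$, $b_2=1$ and $\la_*\in\sigma_*$. For each $\g>0$, the constants $\theta_i$ with $\g_i=\g$ are exactly the non-zero roots of $Q_\g$, counted with multiplicity. In particular, if $\nu_1<\ldots<\nu_{P+1}$ and $\delta_1\cdots\delta_P\ne0$, then the $p$ eigenvalues are
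\begin{align*}
&\la_*\pm\sqrt{\delta_m/\delta_{m-1}}\;\E^{-2ls_m^*}\big(1+\Odr(\E^{-cl})\big),&&1\leqslant m\leqslant q,\\
&\la_*+(\delta_m/\delta_{m-1})\,\E^{-4ls_m^*}\big(1+\Odr(\E^{-cl})\big),&&q<m\leqslant P,
\end{align*}
with some $c>0$.
\end{theorem}

The explicit leading terms in \cite{B1} correspond to $m=1$. If $q\geqslant2$ and $s_2^*<2s_1^*$, the pair with $m=2$ exceeds the bound $\Odr(l\E^{-4ls_1^*})$ stated for the remaining eigenvalues in \cite[Theorem 1.8]{B1}. That bound therefore needs a correction in this case.

The last theorem shows that the restrictions in Theorem~\ref{th2} are needed.

\begin{theorem}\label{th4}
Let $\omega=(0,\pi)$, $N=2$, $b_1=-1$, $b_2=1$. Each of the following occurs for suitable operators $\cL_1,\cL_2$ of rank at most two.
\begin{enumerate}
\item[(i)] A series \eqref{main} with $\la_*=0$ has a coefficient that is not a rational function of $l$.
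\item[(ii)] For a given $\la_*<\nu_1$, a leading exponent equals $2(s_2^*+s_3^*-s_1^*)$. Hence the group $\Gamma(\la_*)$ cannot be replaced by the semigroup with the same generators.
\item[(iii)] A series \eqref{main} with $\la_*=\nu_1$ has its leading exponent outside $\Gamma(\nu_1)$.
\end{enumerate}
\end{theorem}

Below, $l$ is always large enough, and $C$, $c$ denote constants independent of $l$.

\section{Analysis of exponential series}

In this section all exponents lie in a fixed non-zero $\mathbb{Q}$-linear subspace $V\subset\mathbb{R}$. Later $V$ will be the rational span of $\Gamma(\la_*)$.

Let $v(f)$ be the least exponent of $f$ with a non-zero coefficient, and $v(0):=+\infty$. We call $f$ \emph{small} if $v(f)>0$. On small series the norm \eqref{norm} is submultiplicative and does not increase with $L$ or $M$. Moreover,
\begin{equation}\label{shrink}
\|f\|_{L,M+M'}\leqslant2^{-M'v(f)}\|f\|_{L,M}.
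\end{equation}
By \eqref{tail}, a non-zero series satisfies $\|f(l)\|\sim Cl^r\E^{-v(f)l}$. So a scalar series either vanishes identically or has no zeroes for large $l$. Its real and imaginary parts are again series.

Let $W(X)$ be the space of power series $\sum_{k\geqslant0}w_k\z^k$ with $w_k\in X$ and finite norm $\sum\|w_k\|$. We write $W:=W(\mathbb{C})$.

\begin{lemma}\label{lmops}
\begin{enumerate}
\item[(i)] Series are closed under addition, under bounded bilinear maps, and under multiplication by $c(l)\E^{\beta l}$, $c\in\KK$, $\beta\in V$.
\item[(ii)] If the $f_r$ are small, $v(f_r)\to+\infty$ and $\sum\|f_r\|_{L,M}<\infty$, then $\sum f_r$ is a series.
\item[(iii)] If $f$ is a small $W$-valued series and $\Phi$ is an $X$-valued function holomorphic near $0$, then $\Phi(f)$ is a $W(X)$-valued series. If $f$ is small with values in a unital Banach algebra, then $(1+f)^{-1}$ is a series.
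\item[(iv)] The scalar series form a field $\fF$. Those with constant coefficients form a subfield $\fF_0$, and those with exponents in a given subgroup of $V$ form a subfield as well.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider multiplication by $c(l)\E^{\beta l}$, where $|c(l)|\leqslant l^r$ on $[L,+\infty)$ and $r\geqslant0$. All but finitely many exponents satisfy $\g-\beta\geqslant\max(1,\g/2)$. For these it suffices to replace $M$ by $2M+r$. Any finite set of terms satisfies \eqref{norm} with large $M$. For a product of two series, split each factor into a finite sum and a small series, and use submultiplicativity. This proves (i).

In (ii) each exponent receives finitely many contributions, and \eqref{tail} justifies the rearrangement. Part (iii) follows from (ii), \eqref{shrink} and the Taylor and Neumann series. Note for later use that if $\|\Phi\|\leqslant1$ on $|z|\leqslant\delta$ and $\|f\|_{L,M}\leqslant\delta/2$, then Cauchy's inequalities give
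\begin{equation}\label{subst}
\|\Phi(f)-\Phi(0)\|_{L,M}\leqslant2\delta^{-1}\|f\|_{L,M}\leqslant1.
\end{equation}
For (iv), write a non-zero series as $c(l)\E^{-\g l}(1+f)$ with $f$ small and apply (iii).
\end{proof}

\begin{lemma}\label{lmW}
Let $h$ be a small $W$-valued series and $m\geqslant0$. Then
\[
\z^m-h=(1+u)Q,
\]
where $u$ is a small $W$-valued series and $Q$ is a monic polynomial in $\z$ of degree $m$ whose other coefficients are small elements of $\fF$. If $h$ has constant coefficients, so do $u$ and $Q$.
\end{lemma}

\begin{proof}
The map $\mathcal{P}:\sum w_k\z^k\mapsto\sum_{k\geqslant m}w_k\z^{k-m}$ has norm one in $W$. Choose $M$ with $\|h\|_{L,M}<1$, and put $y_0:=1$, $y_{r+1}:=\mathcal{P}(hy_r)$. By Lemma~\ref{lmops}(ii), $y:=\sum y_r$ is a series, and $y=1+\mathcal{P}(hy)$. Hence
\[
y(\z^m-h)=\z^m-\big(hy-\z^m\mathcal{P}(hy)\big).
\]
The expression in the last brackets is a small polynomial of degree less than $m$. We take the right hand side as $Q$ and put $1+u:=y^{-1}$.
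\end{proof}

\begin{lemma}\label{lmalg}
The fields $\fF$ and $\fF_0$ are algebraically closed.
\end{lemma}

\begin{proof}
We find a root of $F(z)=z^d+\sum_{k=1}^dF_kz^{d-k}$ by induction on $d$. Let $d\geqslant2$. After a shift of $z$ we may assume that $F_1=0$, and also that $F\neq z^d$. After rescaling $z$ by $\E^{-\g l}$ with $\g=\min_kv(F_k)/k$, we may assume that $\min_kv(F_k)=0$.

Let $\overline F\in\KK[z]$ be formed by the terms of $F$ with exponent zero. It differs from $z^d$ and has no term $z^{d-1}$, so it is not a $d$-th power of a linear polynomial. It therefore has a root $z_0\in\KK$ of multiplicity $m<d$. For a sufficiently small positive $\ve\in V$,
\[
F(z_0+\E^{-\ve l}\z)=c(l)\E^{-m\ve l}(\z^m-h),
\]
where $c\neq0$ and $h$ is small. The polynomial $Q$ of Lemma~\ref{lmW} has a root $\z_0\in\fF$ by induction. This root tends to zero, so $z_0+\E^{-\ve l}\z_0$ is a root of $F$. If all $F_k\in\fF_0$, every step preserves constant coefficients.
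\end{proof}

\begin{lemma}\label{lmroots}
Let $\rB(z,l)$ be a square matrix that becomes a series whenever a small $W$-valued series is substituted for $z$. Suppose that for some positive $\ve\in V$
\[
\det\rB(\E^{-\ve l}\z,l)=c(l)\E^{-\beta l}(\z^m-h),
\]
where $0\ne c\in\KK$ and $h$ is small. Then the real zeroes of $\det\rB(\cdot,l)$ with $|z|\leqslant\E^{-\ve l}$ are given by finitely many small series $z_j$. Their signs, their order and the dimensions of $\ker\rB(z_j,l)$ do not depend on $l$. These kernels have bases with entries in $\fF$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lmW} and \ref{lmalg}, all zeroes in the disc $|z|\leqslant\E^{-\ve l}$ are given by $m$ small series. Their real and imaginary parts, their differences and all minors of $\rB(z_j,l)$ belong to $\fF$. Each of these functions vanishes either identically or nowhere. Cramer's rule provides the bases.
\end{proof}

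\section{Reduction of the eigenvalue equation}

The operator $(-\Delta-\la)^{-1}$ has the kernel
\begin{equation}\label{kernel}
\sum_{j=1}^\infty\frac{\E^{-s_j(\la)|x_1-y_1|}}{2s_j(\la)}\,\phi_j(x')\phi_j(y').
\end{equation}
Let $\cR(\la):L_2(\Omega)\to Y$ be its restriction to $\Omega$, acting on $\fh$ componentwise, and let $\cL:=\operatorname{diag}(\cL_k)$. By \eqref{kernel}, $\cG_{km}$ is the restriction to $\Omega$ of $\cS((b_k-b_m)l)(-\Delta-\la)^{-1}$. In particular, $\cG$ is symmetric in $\fh$ for real $\la<\nu_1$.

The $j$-th term of \eqref{G} is $\E^{-b_{km}ls_j(\la)}$ times a holomorphic operator of rank one, whose norm is at most $C\E^{C\sqrt{\nu_j}}$ locally uniformly in $\la$. By Weyl's law, $\sum_j\E^{-t\sqrt{\nu_j}}<\infty$ for $t>0$. Hence, on compact sets near the real half-line $\la<\nu_1$,
\begin{equation}\label{Gest}
\|\cG(\la,l)\|\leqslant C\E^{-\vr l\operatorname{Re}s_1(\la)}.
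\end{equation}

Let $\la<\nu_1$ and $\psi=(-\Delta-\la)^{-1}F$. The equation $\cH_l\psi=\la\psi$ means that $F=-\sum\cS(-b_kl)\cL_k\cS(b_kl)\psi$, and the terms of this sum have disjoint supports. Thus \eqref{ef} is an isomorphism onto $\ker(\cH_l-\la)$ from the space of solutions $f=(f_k)\in\fh$ of
\begin{equation}\label{BS}
\big(\I+\cL\cR(\la)+\cL\cG(\la,l)\big)f=0.
\end{equation}
If $\la\notin\sigma_*\cup[\nu_1,+\infty)$, then $\I+\cL_k\cR(\la)$ has the inverse $\I-\cL_k(\cH_k-\la)^{-1}$. In this case \eqref{BS} becomes
\begin{equation}\label{T}
f=-\cT\cG f,\qquad \cT=\operatorname{diag}(\cT_k):=(\I+\cL\cR)^{-1}\cL.
\end{equation}
By \eqref{Gest}, a compact subset of $(-\infty,\nu_1)\setminus\sigma_*$ contains no eigenvalues of $\cH_l$ for large $l$. Also $\cH_l\geqslant-C_1$ by \eqref{hyp}. It remains to study fixed small neighbourhoods of the points of $\sigma_*\cup\{\nu_1\}$.

\begin{lemma}\label{lmred}
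Let $\la_*\in\sigma_*$ and $\la=\la_*+z$, where $z$ is real, $|z|\leqslant\delta$ and $\delta$ is small. Then $\rA(z,l)$ is Hermitian, and
\begin{equation}\label{fxi}
\xi\mapsto f=-(\I+\cT^0\cG)^{-1}g\xi
\end{equation}
is an isomorphism of $\ker(z-\rA(z,l))$ onto the space of solutions of \eqref{BS}.
\end{lemma}

\begin{proof}
The operators $\cG$ and $\cT^0$ are symmetric. Hence so is every term $\cG(\cT^0\cG)^r$ of the Neumann series in \eqref{A}, and $\rA$ is Hermitian.

Let $w\in Y^N$. The substitution $u_k=(-\Delta-\la)^{-1}f_k$ turns the equation $(\I+\cL\cR)f=-\cL w$ into
\[
(\cH_k-\la)u_k=-\cL_kw_k,\qquad f_k=-\cL_k(u_k+w_k).
\]
The solutions of the first of these equations are
\[
u_k=\sum_r\xi_{k,r}\psi_{k,r}-\cR_k^\perp(z)\cL_kw_k,\qquad z\xi_{k,r}=(w_k,\cL_k\psi_{k,r}),
\]
and this includes the case $z=0$. So $(\I+\cL\cR)f=-\cL w$ holds if and only if $f=-\cT^0w-g\xi$ for some $\xi$ with $z\xi=g^*w$. Taking $w=\cG f$, we obtain \eqref{fxi} and $z\xi=\rA\xi$.

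The map \eqref{fxi} is injective because $g$ is. Indeed, an element of $\ker(\cH_k-\la_*)$ annihilated by $\cL_k$ lies in $\ker(-\Delta-\la_*)=\{0\}$.
\end{proof}

\begin{lemma}\label{lmmono}
The eigenvalues of $\cH_l$ in $[\la_*-\delta,\la_*+\delta]$, counted with multiplicity, are $\la_*+\mu_i$, where $\mu_1\leqslant\ldots\leqslant\mu_p$ and $\mu_i=\Odr(\E^{-\vr s_1^*l})$. If $z$ is real, $|z|\leqslant1/(2l)$, and $\alpha_1(z)\leqslant\ldots\leqslant\alpha_p(z)$ are the eigenvalues of $\rA(z,l)$, then
\begin{equation}\label{mono}
z-\alpha_i(z)=(z-\mu_i)\big(1+\Odr(l\E^{-\vr s_1^*l})\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\la_*+z$ is an eigenvalue, then $|z|\leqslant\|\rA(z,l)\|\leqslant C\E^{-cl}$ by \eqref{Gest}. For complex $z$ with $|z|\leqslant1/l$ the same estimate gives $\|\rA\|\leqslant C\E^{-\vr s_1^*l}$. By Cauchy's inequality, $\|\partial_z\rA\|\leqslant Cl\E^{-\vr s_1^*l}$ for $|z|\leqslant1/(2l)$.

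By the minimax principle the functions $\alpha_i$ are Lipschitz with the same constant. Hence $z-\alpha_i(z)$ is increasing, has exactly one zero $\mu_i$, and satisfies \eqref{mono}. By Lemma~\ref{lmred}, the multiplicity of $\la_*+z$ is the number of indices $i$ with $\mu_i=z$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

We fix $\la_*\in\sigma_*$ and write $\Gamma=\Gamma(\la_*)$. Let $\widehat\rA(z,l)$ be obtained from $\rA(z,l)$ by replacing the factors $\E^{-b_{km}ls_j(\la_*+z)}$ in \eqref{G} by $\E^{-b_{km}ls_j^*}$.

\begin{lemma}\label{lmser}
Let $z$ be a small $W$-valued series. Then $\cG(\la_*+z,l)$, $(\I+\cT^0\cG)^{-1}$, $\rA(z,l)$ and $\widehat\rA(z,l)$ are series, and $v(\rA),v(\widehat\rA)\geqslant\vr s_1^*$. If the exponents of $z$ lie in $\Gamma$, so do those of $\rA$. If $z$ has constant coefficients, so does $\widehat\rA$.
\end{lemma}

\begin{proof}
The functions $\chi_j(z):=(s_j(\la_*+z)-s_j^*)/z$ are holomorphic and bounded in a disc $|z|\leqslant\delta$, uniformly in $j$. We have
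\[
\E^{-b_{km}ls_j(\la_*+z)}=\E^{-b_{km}ls_j^*}\exp\big(-b_{km}\,lz\,\chi_j(z)\big).
\]
By \eqref{shrink} we may assume that $\|z\|_{L,M}\leqslant\delta/2$ and $\|lz\|_{L,M}\leqslant1$. By \eqref{subst}, the $j$-th term of \eqref{G} is then a series with norm at most $C\E^{C\sqrt{\nu_j}}2^{-M\vr s_j^*}$, where $C$ is independent of $j$ and $M$. Its least exponent is at least $\vr s_j^*$. For large $M$ these norms are summable, so $\cG$ is a small series by Lemma~\ref{lmops}(ii).

The remaining assertions follow from Lemma~\ref{lmops}(iii) and the construction. For $\widehat\rA$ the last exponential factor above is absent.
\end{proof}

Take $\ve\in V$ with $0<\ve<\vr s_1^*$. For $z=\E^{-\ve l}\z$,
\begin{equation}\label{det}
\det(z-\rA)=\E^{-p\ve l}\det(\z-\E^{\ve l}\rA)=\E^{-p\ve l}(\z^p-h),
\end{equation}
where $h$ is small. Lemmas~\ref{lmroots} and \ref{lmmono} show that each $\mu_i$ is a small series and that the multiplicities are constant. The vectors $\xi$ in \eqref{fxi} can be chosen as series, and then $f$ is a series too. \emph{This proves Theorem~\ref{th1} for the eigenvalues converging to points of $\sigma_*$.}

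\begin{proof}[Proof of Theorem~\ref{th2}]
The number of eigenvalues is given by Lemma~\ref{lmmono}, and (i) is \eqref{mono} at $z=0$.

(ii) The entries of $\rA(0,l)=\widehat\rA(0,l)$ lie in $\fF_0$, so $\tau_i\in\fF_0$ by Lemma~\ref{lmalg}. By (i), either $\mu_i$ and $\tau_i$ both vanish identically or they have the same first term. The coefficient of this term is thus a constant.

Suppose that $\mu_i$ has exponents outside $\Gamma$. Let $\g$ be the least of them, and let $\mu'$ be the finite sum of the preceding terms. The matrix $\rB:=\mu'-\rA(\mu',l)$ is Hermitian, and its entries are series with exponents in $\Gamma$.

The product of the $k$ largest singular values of $\rB$ is the norm of its $k$-th exterior power. It is therefore comparable with the largest modulus of a $k\times k$ minor. Consequently, each singular value of $\rB$ either vanishes identically or is comparable with $l^r\E^{-\beta l}$ for some $r$ and some $\beta\in\Gamma$. On the other hand, by \eqref{mono} one of the singular values is $|\mu'-\mu_i|(1+o(1))\sim Cl^{r'}\E^{-\g l}$. Hence $\g\in\Gamma$, a contradiction.

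(iii) Since $\la_*\notin\mathcal{E}$, each $\beta\in V$ is the value at $\la_*$ of a unique rational combination $\widetilde\beta(\la)$ of the functions $b_{km}s_j(\la)$. The map $\beta\mapsto\widetilde\beta$ is additive. Write $\mu:=\mu_i$ and put
\[
X_\beta:=\E^{-l\widetilde\beta(\la_*+\mu)}=\E^{-\beta l}\exp\big(-l(\widetilde\beta(\la_*+\mu)-\beta)\big).
\]
This is a series with first term $\E^{-\beta l}$, and $X_\beta X_{\beta'}=X_{\beta+\beta'}$.

Take $\ve\in V$ with $0<\ve<\min(\vr s_1^*,\g_i)$, and let $z=\E^{-\ve l}\z$. Formula \eqref{det} also holds for $\widehat\rA$, now with constant coefficients. Lemmas~\ref{lmW} and \ref{lmalg} give
\begin{equation}\label{frozen}
\det(z-\widehat\rA(z,l))=(1+u)\prod_{j=1}^p(z-\Lambda_j),\qquad \Lambda_j\in\fF_0,
\end{equation}
where $u$ is small and has constant coefficients.

The series $\z_0:=\mu/X_\ve$ is small. On $W$-valued series with constant coefficients we define
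\[
\Theta\Big(\sum_\beta w_\beta(\z)\E^{-\beta l}\Big):=\sum_\beta w_\beta(\z_0)X_\beta.
\]
The right hand side is understood as a formal series, with no convergence required; each exponent receives finitely many contributions. The map $\Theta$ is a ring homomorphism and does not decrease $v$. It sends $\Phi(z)$ to $\Phi(\mu)$ for every scalar $\Phi$ holomorphic near zero, and it sends $\E^{-b_{km}ls_j^*}$ to $\E^{-b_{km}ls_j(\la_*+\mu)}$.

By the Neumann series in \eqref{A}, the entries of $\widehat\rA$ are polynomials in quantities of these two kinds, up to terms with arbitrarily large $v$. Therefore $\Theta$ sends the left hand side of \eqref{frozen} to $\det(\mu-\rA(\mu,l))=0$. Formal series have no zero divisors, and $\Theta(1+u)\neq0$. So $\mu=\Theta\Lambda_j$ for some $j$. Writing $\Lambda_j=\sum a_\beta\E^{-\beta l}$, we get
\[
\mu=\sum_\beta a_\beta\E^{-\beta l}\exp\big(-l(\widetilde\beta(\la_*+\mu)-\beta)\big).
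\]
In particular, only $\beta\geqslant\g_i$ occur.

This identity expresses $c_\g$ as a finite linear combination of products $l^rc_{\beta_1}\cdots c_{\beta_t}$ with $0\leqslant r\leqslant t$ and $\beta+\beta_1+\ldots+\beta_t=\g$. All $\beta_1,\ldots,\beta_t$ are less than $\g$. By induction, each product is a polynomial of degree at most
\[
r+\sum_{k=1}^t\Big(\frac{\beta_k}{\g_i}-1\Big)\leqslant\frac{\g-\beta}{\g_i}\leqslant\frac{\g}{\g_i}-1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th1}}

It remains to treat the eigenvalues near $\la_*=\nu_1$. We put $\la=\nu_1-\kappa^2$ and $s_1=\kappa$, and use \eqref{G} and \eqref{kernel} for complex $\kappa$ with $0<|\kappa|\leqslant\delta$, where $\delta$ is small. Write $\cG=\cG_1+\cG'$, where $\cG_1$ collects the terms with $j=1$. Then $\cG'$ is holomorphic for $|\kappa|\leqslant\delta$, and $\|\cG'\|\leqslant C\E^{-cl}$.

\begin{lemma}\label{lmthr}
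There are an integer $d$ and operators $\cM:\fh\to\fh$, $U_1:\mathbb{C}^d\to\fh$, $U_2:\fh\to\mathbb{C}^d$, holomorphic for $|\kappa|\leqslant\delta$ and independent of $l$, such that $\cM$ is invertible and
\begin{align*}
\I+\cL\cR+\cL\cG_1&=\cM+\kappa^{-1}U_1\rD U_2,\\
\I+\cL\cR&=\cM+\kappa^{-1}U_1\rD_\infty U_2.
\end{align*}
Here $\rD$ is a diagonal matrix with entries $1$ and $\E^{-b_{km}l\kappa}$, and $\rD_\infty$ is obtained by replacing the exponentials by zero. The operator $\cT$ is meromorphic near $\kappa=0$.
\end{lemma}

\begin{proof}
By \eqref{kernel}, $\cR=\kappa^{-1}\cR_{-1}+\cR_0(\kappa)$, where $\cR_{-1}$ has finite rank and $\cR_0$ is holomorphic. Let $\cR_{\iu}$ be the operator $\cR$ at $\la=\iu$. For $\kappa\neq0$ the function $u=(\cR-\cR_{\iu})f$, extended to $\Pi$ by \eqref{kernel}, vanishes on $\partial\Pi$ and satisfies
\[
-\Delta u=\la\cR f-\iu\cR_{\iu}f\in W^2_{2,\mathrm{loc}}(\overline\Pi).
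\]
By elliptic regularity, $\cR-\cR_{\iu}$ is bounded into $W_2^4(\Omega)^N$, hence compact into $Y^N$. So $\cR_0(\kappa)-\cR_{\iu}$ is compact, and by continuity this also holds at $\kappa=0$.

Since $\I+\cL\cR_{\iu}$ is invertible, $\I+\cL\cR_0(0)$ is a Fredholm operator of index zero. Choose $K$ of finite rank such that $\cM:=\I+\cL\cR_0(\kappa)-K$ is invertible at $\kappa=0$, and hence nearby. The operator $\kappa K+\cL\cR_{-1}+\kappa\cL\cG_1$ is a finite sum of holomorphic operators of rank at most one, multiplied by $1$ or by $\E^{-b_{km}l\kappa}$. This gives both identities.

For small $\kappa>0$ the operator $\I+\cL\cR$ is invertible, because $\sigma_*$ is finite. Therefore
\begin{equation}\label{nonzero}
\det(\kappa+\rD_\infty U_2\cM^{-1}U_1)\neq0\quad\text{for small }\kappa>0.
\end{equation}
Thus the matrix in \eqref{nonzero} has a meromorphic inverse, and so does $\I+\cL\cR$.
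\end{proof}

\begin{lemma}\label{lmexp}
There is $\ve_0>0$ such that every eigenvalue $\nu_1-\kappa^2$ of $\cH_l$ with $0<\kappa\leqslant\delta$ satisfies $\kappa\leqslant\E^{-\ve_0l}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lmthr} we may assume that $\|\cT\|\leqslant C|\kappa|^{-t}$ for $0<|\kappa|\leqslant\delta$, with some $t\geqslant0$. Given $\alpha,\beta\in\mathbb{C}$, let $f_k:=-\cT_k(\alpha e_1^-+\beta e_1^+)$ and
\begin{equation}\label{out}
\alpha':=\alpha+\frac1{2\kappa}\int_\Omega e_1^+f_k\,dx,\qquad \beta':=\beta+\frac1{2\kappa}\int_\Omega e_1^-f_k\,dx.
\end{equation}
This defines a meromorphic matrix $\mathrm{S}_k(\kappa):(\alpha,\beta)\mapsto(\alpha',\beta')$.

Let $\kappa\neq0$ be purely imaginary, so that $\la$ is real. The function $u=\alpha e_1^-+\beta e_1^++\cR f_k$, extended to $\Pi$ by \eqref{kernel}, solves $(-\Delta+\cL_k-\la)u=0$. Up to decaying terms it equals $\alpha'e_1^-+\beta e_1^+$ for $x_1>a$ and $\alpha e_1^-+\beta'e_1^+$ for $x_1<-a$. Since $(\cL_ku,u)$ is real, Green's formula shows that $\operatorname{Im}\int_\omega\overline u\,\partial_{x_1}u\,dx'$ has the same value on both sides. This means that
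\[
|\alpha'|^2+|\beta'|^2=|\alpha|^2+|\beta|^2.
\]
So $\mathrm{S}_k$ is unitary on the imaginary axis and has no pole at zero. It follows that $\|\mathrm{S}_k(\kappa)\|\leqslant1+C|\kappa|$.

Now let $\kappa>0$, and let $f$ solve \eqref{T} with $\|f\|=1$. Write $(\cG_1f)_k=\alpha_ke_1^-+\beta_ke_1^+$, and define $\alpha_k'$, $\beta_k'$ by \eqref{out} using the components of this $f$. By \eqref{G}, $\alpha_1=\beta_N=0$ and
\[
\alpha_{k+1}=\E^{-(b_{k+1}-b_k)l\kappa}\alpha_k',\qquad \beta_k=\E^{-(b_{k+1}-b_k)l\kappa}\beta_{k+1}'.
\]
Thus the vectors $w=(\alpha_k,\beta_k)_k$ and $w'=(\alpha_k',\beta_k')_k$ satisfy $|w|\leqslant\E^{-\vr l\kappa}|w'|$.

Since $f=-\cT\cG_1f-\cT\cG'f$, we also have
\[
|w'|\leqslant(1+C\kappa)|w|+C\kappa^{-t-1}\E^{-cl},\qquad 1\leqslant C\kappa^{-t}\big(|w|+\E^{-cl}\big).
\]
For large $l$ we have $\E^{-\vr l\kappa}(1+C\kappa)\leqslant\E^{-\kappa}\leqslant1-\kappa/2$. Hence $|w|\leqslant C\kappa^{-t-2}\E^{-cl}$, and then $\kappa^{2t+2}\leqslant C\E^{-cl}$.
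\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th1}]
Put
\[
\rB(\kappa,l):=\kappa+\rD U_2(\cM+\cL\cG')^{-1}U_1.
\]
By Lemma~\ref{lmthr}, for $\kappa>0$ the map $\xi\mapsto f=(\cM+\cL\cG')^{-1}U_1\xi$ is an isomorphism of $\ker\rB$ onto the space of solutions of \eqref{BS}. Its inverse is $\xi=-\kappa^{-1}\rD U_2f$.

Substitute a small $W$-valued series for $\kappa$. Then $\rD$ is a series because $l\kappa$ is small. The proof of Lemma~\ref{lmser}, applied to the terms with $j\geqslant2$, shows that $\cG'$ is a series with $v(\cG')\geqslant\vr s_2^*>0$. Hence $\rB$ is a series, and $\det\rB$ differs from
\[
F(\kappa,l):=\det(\kappa+\rD U_2\cM^{-1}U_1)=\sum_{r\geqslant0}F_r(l)\kappa^r
\]
by a series with $v\geqslant\vr s_2^*$.

The Taylor coefficients $F_r$ are polynomials in $l$. They are not all zero, since for fixed small $\kappa>0$ the function $F(\kappa,l)$ tends to the determinant \eqref{nonzero} as $l\to+\infty$. Let $F_m$ be the first non-zero one. Choose $\ve\in V$ with $0<\ve<\ve_0$ and $m\ve<\vr s_2^*$. Then
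\[
\det\rB(\E^{-\ve l}\z,l)=F_m(l)\E^{-m\ve l}(\z^m-h),
\]
where $h$ is small.

By Lemma~\ref{lmexp}, the eigenvalues near $\nu_1$ correspond exactly to the zeroes of $\det\rB$ in $(0,\E^{-\ve l}]$. Lemma~\ref{lmroots} shows that their number and multiplicities are constant and that $\kappa$, $\xi$ and $f$ are series. Hence $\la=\nu_1-\kappa^2$ has the form \eqref{main}.
\end{proof}

\section{Leading terms for two perturbations}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\cG=\cG(\la_*,l)$ and $\cT^\tau:=\cT^0(0)+\tau^{-1}gg^*$. By the estimates preceding \eqref{Gest}, the operator $\cT^0(0)\cG$ tends to zero in trace norm. We use the standard properties of Fredholm determinants: multiplicativity, continuity in trace norm, and the identity $\det(\I+K_1K_2)=\det(\I+K_2K_1)$; see \cite[Ch.~3]{Si}. By \eqref{A} they give
\begin{equation}\label{Fred}
\det(\I+\cT^\tau\cG)=\det(\I+\cT^0(0)\cG)\prod_{i=1}^p\Big(1-\frac{\tau_i}{\tau}\Big),
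\end{equation}
and the first factor on the right tends to one.

We claim that \eqref{Fred} equals the sum \eqref{minors}. With $d_j:=\E^{-2ls_j^*}$ we have
\[
\cG_{12}=\sum_jd_jw_j^{(1)}(\cdot,w_j^{(2)}),\qquad \cG_{21}=\sum_jd_jw_j^{(2)}(\cdot,w_j^{(1)}).
\]
If these sums are truncated, the left hand side of \eqref{Fred} becomes the finite determinant $\det(\I-\rR^{(1)}\rD\rR^{(2)}\rD)$ with $\rD=\operatorname{diag}(d_j)$. Expanding it in principal minors and applying the Cauchy--Binet formula gives the truncation of \eqref{minors}. Passing to exterior powers of $\cT^\tau$, we see that for $|\tau|=1$
\[
|\det\rR^{(k)}_{IJ}|\leqslant\prod_{i\in I}C\E^{C\sqrt{\nu_i}}\prod_{j\in J}C\E^{C\sqrt{\nu_j}}.
\]
So \eqref{minors} converges absolutely for large $l$, uniformly on $|\tau|=1$, and the truncation can be removed. Both sides are polynomials in $1/\tau$, which proves the claim.

Now put $\tau=\theta\E^{-\g l}$. For all but finitely many $\theta$, the sum \eqref{minors} is asymptotic to $Q_\g(\theta)$ times an exponential of $l$. The first term of each $\tau_i\not\equiv0$ is $\theta_i\E^{-\g_il}$. Hence \eqref{Fred} is asymptotic to an exponential of $l$ times
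\[
\prod_{\g_i<\g}\Big(-\frac{\theta_i}{\theta}\Big)\prod_{\g_i=\g}\Big(1-\frac{\theta_i}{\theta}\Big).
\]
This expression must equal $Q_\g(\theta)$, which proves the first assertion.

For the second assertion, put $\beta_m:=4(s_1^*+\ldots+s_m^*)$. The polar part of $\rR^{(k)}$ has rank at most $p_k$. So a term of \eqref{minors} with $|I|=m$ has degree at most $r_m$ in $1/\tau$, and its exponent is at least $\beta_m$. For $m\leqslant P$ this exponent is attained only at $I=J=\{1,\ldots,m\}$. For $m>P$ we have $r_m=r_P$ and $\beta_m>\beta_P$.

It follows that $a_{r_m\beta_m}=(-1)^m\delta_m\neq0$ for $0\leqslant m\leqslant P$, and that $\beta-r\g$ can be minimal only at the points $(r_m,\beta_m)$. The slope between consecutive points is $2s_m^*$ for $m\leqslant q$ and $4s_m^*$ for $m>q$. These slopes increase strictly. When $\g$ is the $m$-th slope,
\[
Q_\g(\theta)=(-1)^{m-1}\big(\delta_{m-1}\theta^{-r_{m-1}}-\delta_m\theta^{-r_m}\big).
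\]
Here $r_m-r_{m-1}$ is $2$ for $m\leqslant q$ and $1$ for $m>q$. This gives all $2q+(P-q)=p$ leading terms. The error estimates follow from Theorem~\ref{th1}.
\end{proof}

\section{Examples}

In this section we prove Theorem~\ref{th4}. Let $\omega=(0,\pi)$, so that $\nu_j=j^2$, and let $N=2$, $b_1=-1$, $b_2=1$. For a finite set $J\subset\mathbb{N}$ put $u_J:=\sum_{j\in J}\phi_j(x')$ in $\Omega$ and $u_J:=0$ elsewhere. We take
\[
\cL_k=-\sum_J\alpha_J(\cdot,u_J)u_J,\qquad \alpha_J>0,
\]
where the sets $J$ used for one operator are pairwise disjoint. These are bounded symmetric integral operators, so all our assumptions hold. Define
\begin{gather*}
m_J(\la):=\alpha_J^{-1}-\big((-\Delta-\la)^{-1}u_J,u_J\big),\\
y_j:=\eta_j(\la)\E^{-2ls_j(\la)},\qquad \eta_j:=\frac1{2s_j}\Big(\int_{-a}^a\E^{s_jt}\,dt\Big)^2.
\end{gather*}
For $f_k=\sum\xi_Ju_J$, equation \eqref{BS} reads
\[
m_J\xi_J=\sum_{J'}\sum_{j\in J\cap J'}y_j\xi_{J'},
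\]
where $J'$ runs over the sets of the other operator.

We call $J$ \emph{tuned} if $\alpha_J$ is chosen so that $m_J(\la_*)=0$. Then $m_J(\la_*+z)=-n_Jz+\Odr(z^2)$ with $n_J>0$. The number $p_k$ is the number of tuned sets of $\cL_k$. In indices we abbreviate $\{1,4\}$ to $14$, and so on.

\medskip
\textbf{1. Non-zero $\delta_m$.} Use the sets $\{1\},\ldots,\{P\}$ for both operators, and tune exactly the first $p_k$ of them for $\cL_k$. Then $\rR^{(k)}$ is diagonal. Its first $p_k$ diagonal entries have poles, and the next $P-p_k$ equal $\eta_j/m_j\neq0$. So the assumptions of the second part of Theorem~\ref{th3} can be met for all $p_1$, $p_2$ and all $\la_*<\nu_1$.

\medskip
\textbf{2. An irrational coefficient.} Let $\la_*=0$, so that $s_j^*=j$. Use the sets $\{1,4\},\{2\}$ for $\cL_1$ and $\{1\},\{2,4\}$ for $\cL_2$. The system is tridiagonal, and the eigenvalue equation is
\begin{equation}\label{ex2}
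(m_{14}m_1-y_1^2)(m_2m_{24}-y_2^2)=m_1m_2y_4^2.
\end{equation}
Tune all the sets except $\{1\}$. From now on $\eta_j=\eta_j(0)$. Put $\theta:=-\eta_2/\sqrt{n_2n_{24}}$, and choose $\alpha_1$ so that $m_1(0)=-\eta_1^2/(n_{14}\theta)>0$.

Let $\epsilon:=\E^{-4l}$ and $\la=\theta\epsilon+w\epsilon^2$ with $w=\Odr(l)$. Since $s_j(\la)=j-\la/(2j)+\Odr(\la^2)$, Taylor's formula gives
\begin{align*}
m_{14}m_1-y_1^2&=\theta^{-1}\eta_1^2\,\epsilon^2\big(w-2\theta^2l-B_1+\Odr(l^2\epsilon)\big),\\
m_2m_{24}-y_2^2&=2\theta n_2n_{24}\,\epsilon^3\big(w-\tfrac12\theta^2l-B_2+\Odr(l^2\epsilon)\big),\\
m_1m_2y_4^2&=n_{14}^{-1}n_2\eta_1^2\eta_4^2\,\epsilon^5\big(1+\Odr(l\epsilon)\big),
\end{align*}
with real constants $B_1$, $B_2$. Thus \eqref{ex2} becomes
\[
(w-2\theta^2l-B_1)\big(w-\tfrac12\theta^2l-B_2\big)=B_3+\Odr(l^3\epsilon),\qquad B_3:=\frac{\eta_4^2}{2n_{14}n_{24}}>0.
\]
Without the error term the roots are
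\[
w_\pm(l)=\frac{5\theta^2l}{4}+\frac{B_1+B_2}{2}\pm\sqrt{\Big(\frac{3\theta^2l}{4}+\frac{B_1-B_2}{2}\Big)^2+B_3}.
\]
The difference of the two sides of the full equation changes sign between $w_\pm-l^4\epsilon$ and $w_\pm+l^4\epsilon$. Hence $\cH_l$ has the eigenvalues
\[
\theta\E^{-4l}+w_\pm(l)\E^{-8l}+\Odr(l^4\E^{-12l}).
\]
The functions $w_\pm$ are not rational, which proves (i).

\medskip
\textbf{3. A difference of decay rates.} Use the sets $\{1,2\},\{3\}$ for $\cL_1$ and $\{1,3\},\{2\}$ for $\cL_2$, all tuned at a given $\la_*<1$. The eigenvalue equation is
\[
(m_{12}m_2-y_2^2)(m_{13}m_3-y_3^2)=m_2m_3y_1^2.
\]
Put $\la=\la_*+\theta\E^{-2l(s_2^*+s_3^*-s_1^*)}$ with $\theta$ bounded. Then $\la-\la_*=o(y_3)$, and the equation becomes $\eta_2^2\eta_3^2=n_2n_3\eta_1^2\theta^2+o(1)$, where $\eta_j=\eta_j(\la_*)$. A change of sign yields two eigenvalues with leading exponent $2(s_2^*+s_3^*-s_1^*)$.

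The functions $s_j(\la)$ have distinct branch points and so are linearly independent. For $\la_*\notin\mathcal{E}$ this exponent is therefore not a sum of numbers $2s_j^*$. This proves (ii).

\medskip
\textbf{4. A fractional exponent at the threshold.} Let $\cL_1=-\alpha(\cdot,u)u$ and $\cL_2=-\alpha'(\cdot,u')u'$, where $u=\phi_2$ and $u'=x_1\phi_1+\phi_2$ in $\Omega$. Define $m$ and $m'$ as above, with $u$ and $u'$ in place of $u_J$. For $\la=1-\kappa^2$ we expand \eqref{kernel} and obtain
\[
\iint_{(-a,a)^2}\frac{\E^{-\kappa|t-t'|}}{2\kappa}\,tt'\,dt\,dt'=B-\frac\kappa2\Big(\int_{-a}^at^2\,dt\Big)^2+\Odr(\kappa^2),\qquad B>0.
\]
So $\alpha$ and $\alpha'$ can be chosen so that $m=n_0\kappa^2+\Odr(\kappa^4)$ and $m'=n_0'\kappa+\Odr(\kappa^2)$ with $n_0,n_0'>0$. The eigenvalue equation $mm'=y_2^2$ then has a root $\kappa\sim C\E^{-4l/\sqrt3}$ with $C>0$. This gives an eigenvalue
\[
\la(l)=1-C^2\E^{-8l/\sqrt3}\big(1+o(1)\big).
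\]
The group $\Gamma(1)$ is generated by the numbers $2\sqrt{j^2-1}$ and so consists of algebraic integers. The number $8/\sqrt3$ is not an algebraic integer. This proves (iii) and completes the proof of Theorem~\ref{th4}.

\end{document}
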